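\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[On the dimple of a spherical shell]{On the existence of the dimple \\ of a spherical shell \\ at every subcritical pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the axisymmetric von K\'arm\'an equations of a shallow spherical shell under external pressure, posed on the whole plane. We prove that, for every pressure between zero and the classical buckling pressure, the energy barrier of the unbuckled state is attained by an exponentially localized equilibrium. The main step is an inequality for the one-dimensional limit problem, which prevents large solutions from approaching a critical point of the fibered Rayleigh quotient. We also prove the two asymptotic laws for the barrier, at small and at nearly critical pressure, with their exact constants.
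\end{abstract}

\maketitle

\section{Introduction}

A thin elastic sphere under a uniform external pressure $P$ is linearly stable up to the classical pressure $P_c$. It can nevertheless be made to collapse well below $P_c$ by pushing in a single dimple. Let us recall the standard model. The dimple is small compared with the sphere and is governed by the shallow shell equations on $\R^2$,
$$
\Delta^2W+\lambda\Delta W=\Delta\varphi+[W,\varphi],\qquad
\Delta^2\varphi=-\Delta W-\tfrac12[W,W].
$$
Here $W$ is the scaled deflection, $\varphi$ is the stress function, $\lambda=2P/P_c$, and $[a,b]=a_{xx}b_{yy}+a_{yy}b_{xx}-2a_{xy}b_{xy}$. For axisymmetric states put $W'=ru$, $\varphi'=rv$. One integration gives
\begin{equation}\tag{$*$}\label{*}
u''+\frac3r u'=v(1+u)-\lambda u,\qquad v''+\frac3r v'=-u-\frac{u^2}{2},
\end{equation}
which is a system for radial functions on $\R^4$. If $v$ is determined by the second equation, then the first is the Euler equation of
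$$
\Phi_\lambda(u)=\frac12\int_0^\infty\big(u'^2+v'^2-\lambda u^2\big)r^3dr,
$$
and $2\pi\Phi_\lambda$ is the energy of the shell. The \textit{energy barrier} $c(\lambda)$ is the infimum of $\max\Phi_\lambda$ over all paths that start at $0$ and end at a state of negative energy. The basic question is \textit{whether, at each pressure $0<\lambda<2$, there is a localized equilibrium which realizes this barrier}.

The study of the dimple goes back to von K\'arm\'an and Tsien \cite{KT}, Friedrichs \cite{Fr} and Pogorelov \cite{Po}. The barrier states have been computed by numerical continuation \cite{Hu,HT,BK}, and the laws $c\sim\lambda^{-3}$ and $c\sim(2-\lambda)^{3/2}$ have been derived by asymptotic expansions (see \cite{BK} and also \cite{GMV}). The existence theorems for spherical shells that we know, such as \cite{An,Di}, concern bounded shells. For the cylinder, Hor\'ak, Lord and Peletier \cite{HLP} obtained a mountain pass solution on bounded domains and for almost every load. For model equations, localized radial patterns have been constructed near the bifurcation point \cite{LS} and, with a computer, at particular parameter values \cite{BHL}. As far as we know, even the existence of a nonzero localized solution of \eqref{*} throughout $0<\lambda<2$ has remained open.

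We answer the question affirmatively for all $\lambda\in(0,2)$ (Theorem \ref{thm:main}) and prove both laws (Theorem \ref{thm:laws}). To explain the difficulty, we express the parameter as a nonlinear Rayleigh quotient and follow it along fibers, in the manner of \cite{Il}. Let $B$, $S$ and $\|u\|_2^2$ be the integrals of $u'^2$, $v'^2$ and $u^2$ with respect to $r^3dr$. The pressure at which $u$ has zero energy is $\mathcal R(u)=(B+S)/\|u\|_2^2$, and along dilations
$$
\mathcal R\big(u(\cdot/t)\big)=\frac{t^{-2}B+t^2S}{\|u\|_2^2}.
$$
Every localized solution of \eqref{*} satisfies
$$
\Phi_\lambda(u)=\frac{B-S}{4}=-\frac18\,\|u\|_2^2\;\frac{d}{dt}\mathcal R\big(u(\cdot/t)\big)\Big|_{t=1}.
$$
Thus solutions of bounded energy can become large only by approaching the critical point $B=S$ of the fibered quotient. Such solutions spread to large $r$, where the terms with $3/r$ in \eqref{*} disappear. The proof rests on the following fact.

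\smallskip
\textit{In the limit problem, bending exceeds stretching between any two consecutive minima of $v$, up to a boundary term which cancels on summation.}
\smallskip

The material is arranged in this way. Section 2 describes the variational setting. In Section 3 we prove the inequality for the limit problem. In Section 4 we deduce a priori estimates for solutions of Morse index at most one. Section 5 contains the existence theorem, and Section 6 the asymptotics of $c(\lambda)$.

\medskip
\noindent{\bf Notations}
\begin{itemize}
\item $\int f$, without limits, means $\int_0^\infty f\,r^3dr$, and $\|\cdot\|_s$ is the corresponding $L^s$ norm. Integrals over a specified set carry no weight unless one is written.
\item $K=(-\Delta)^{-1}$ on $\R^4$, $\|f\|_{-1}^2=\int fKf$, and $y_\pm=\max\{\pm y,0\}$.
\item $U=1+u$, \ $\sigma=u+u^2/2=(U^2-1)/2$, \ $q=u'$, \ $p=v'$, \ $z=(u,q,v,p)$.
\item $h=q^2-p^2+\lambda u^2-2v\sigma$.
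\end{itemize}

\section{Preliminaries}

Let $X$ be the Hilbert space of radial functions in $H^1(\R^4)\cap\dot H^{-1}(\R^4)$, with $\|u\|^2=\int u'^2+\|u\|_{-1}^2$. Duality and the Sobolev inequality give
\begin{equation}\label{emb}
\|u\|_2^2\le\tfrac12\|u\|^2,\qquad \|u\phi\|_{-1}\le C\|u\|_{8/3}\|\phi\|_{8/3},
\end{equation}
and the embedding $X\subset L^{8/3}$ is compact \cite{St}. For $u\in X$ put $v=K\sigma$ and $E=(B+S)/2$. Then $\Phi_\lambda=E-\frac\lambda2\|u\|_2^2=Q+T+N$ is a continuous polynomial on $X$, where
$$
Q=\tfrac12\big(\|u\|^2-\lambda\|u\|_2^2\big)\ge\tfrac{2-\lambda}{4}\|u\|^2,\qquad
T=\tfrac12\int u^2Ku,\qquad N=\tfrac18\|u^2\|_{-1}^2 .
$$
By \eqref{emb}, a set on which $E$ and $\|u\|_2$ are bounded is bounded in $X$. The Morse index of $u$ is the index in $X$ of the form
\begin{equation}\label{hess}
\Phi_\lambda''(u)[\phi,\phi]=\int\big(\phi'^2+(v-\lambda)\phi^2\big)+\|U\phi\|_{-1}^2 .
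\end{equation}
We always assume that $0<\lambda<2$.

\begin{lem}\label{lem:PS}
If $\lambda_n\to\lambda$, $(u_n)$ is bounded in $X$ and $\Phi_{\lambda_n}'(u_n)\to0$, then $(u_n)$ has a convergent subsequence.
\end{lem}
\begin{proof}
We may assume that $\phi_n=u_n-u\rightharpoonup0$. By \eqref{emb}, $u_n\phi_n\to0$ and $u_n^2\to u^2$ in $\dot H^{-1}$. Hence $T'(u_n)\phi_n\to0$ and $N'(u_n)\phi_n\to0$, and so $Q(\phi_n)\to0$.
\end{proof}

\begin{lem}\label{lem:sol}
A critical point of $\Phi_\lambda$ is a smooth solution of \eqref{*}, and $z$ decays exponentially. Moreover,
\begin{equation}\label{poh}
h'=-\frac6r\,(q^2-p^2),\qquad \int h=\frac32(B-S)=6\Phi_\lambda(u).
\end{equation}
\end{lem}
\begin{proof}
Since $u,v\in L^4$, elliptic regularity gives smoothness. Radial functions in $\dot H^1(\R^4)$ tend to zero at infinity, and then $z\to0$ by interior estimates. The linearized system $u''=v-\lambda u$, $v''=-u$ has characteristic equation $\mu^4+\lambda\mu^2+1=0$, whose roots are neither real nor imaginary. Hence the decay is exponential. The formula for $h'$ is a direct computation, and integration by parts gives $\int h=\frac32(B-S)$. Since $\int v\sigma=S$, we also have $\int h=B-3S+\lambda\|u\|_2^2$. Eliminating $\|u\|_2$ we obtain $4\Phi_\lambda=B-S$.
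\end{proof}

Introduce Pogorelov's constant \cite{Po}
\begin{equation}\label{J}
J=\inf\Big\{\int_0^\infty(U'^2+p^2)\,dx:\ p'=\tfrac12(1-U^2),\ U(0)=p(0)=0\Big\}.
\end{equation}
It is finite. It is positive, since otherwise a minimizing sequence would converge locally to $U=p=0$, which violates the constraint.

\begin{lem}\label{lem:c}
The function $c$ is positive, finite, nonincreasing and left continuous on $(0,2)$, and $\limsup_{\lambda\to0}\lambda^3c(\lambda)\le 27J^4/32$.
\end{lem}
\begin{proof}
Positivity follows from the lower bound for $Q$.

Let $(U,p)$ be admissible in \eqref{J} with finite energy. We may assume $U\ge0$. On $[L-1,L]$ we have $U\to1$ in $H^1$ and $p\to0$ in $H^2$ as $L\to\infty$. Cut off $p$ on this interval and put $U=\sqrt{1-2p'}$ there. This gives a pair with $(U,p)=(1,0)$ for $x\ge L$ whose energy $J'$ is as close to $J$ as we wish. Extend $U$ and $p$ as odd functions, and for $R\ge8L$ put
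$$
u_R(r)=U(x)-1,\qquad x=\frac{r^4-R^4}{4R^3}.
$$
The corresponding $v$ satisfies $r^3v'=R^3p(x)$. Therefore $E(u_R)=(J'+o(1))R^3$ and $\|u_R\|_2^2=R^4+O(R^3)$ as $R\to\infty$. The segment from $0$ to $u_{8L}$, followed by the curve $u_R$, reaches negative energy. Since $\max_R(J'R^3-\lambda R^4/2)=27J'^4/(32\lambda^3)$, we obtain finiteness and the upper bound.

Monotonicity is clear. A path admissible for $\lambda$ is admissible for all nearby parameters, so $c$ is upper semicontinuous and hence left continuous.
\end{proof}

\section{The limit problem}

In this section $z$ is a nonzero solution of
\begin{equation}\label{lim}
u'=q,\quad q'=vU-\lambda u,\quad v'=p,\quad p'=-\sigma,\qquad h=0 .
\end{equation}
At a zero of $p$ we have $2v\sigma=q^2+\lambda u^2$, and so $v\ne0$. Either $v\sigma>0$, or $u=q=0$, in which case $p'=p''=0$ and $p'''=-v$. Hence $p$ changes sign at each of its zeros, and
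\begin{itemize}
\item at a minimum of $v$ we have $v<0$ and $-1<U\le1$;
\item at a maximum of $v$ we have $v>0$, and either $U\ge1$ or $U<-1$.
\end{itemize}
Put $I=[-\frac35,1]$ and define the Lipschitz function
$$
g(U)=1-U\quad\mbox{for }U\in I,\qquad g(U)=\frac{3\sigma}{U}\quad\mbox{for }U\notin I .
$$

\begin{thm}\label{thm:hump}
If $a<b$ are consecutive minima of $v$, then
\begin{equation}\label{hump}
3\int_a^b(q^2-p^2)\,dx+g(U)q\,\Big|_a^b>0 .
\end{equation}
\end{thm}

We pass to the variables $\sqrt\lambda\,x$, $v/\lambda$, $q/\sqrt\lambda$, $p/\sqrt\lambda$ and, until the end of this section, denote them again by $x,v,q,p$. This divides the left side of \eqref{hump} by $\sqrt\lambda$ and turns \eqref{lim} into
\begin{equation}\label{sys}
u'=q,\quad q'=vU-u,\quad \lambda v'=p,\quad \lambda p'=-\sigma,\qquad q^2+u^2=p^2+2v\sigma .
\end{equation}
The system is invariant under reversal of $x$. Let $m$ be the maximum point of $v$ in $(a,b)$. We call a component of $\{U>1\}$ an \textit{upper arc} and a component of $\{U<-1\}$ a \textit{lower arc}. The function $p$ decreases on the arcs and is nondecreasing elsewhere. At the ends of a lower arc $p^2=q^2+4$. We shall use
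$$
\Pi=p^2-v,\qquad\Theta=(6-v)p,
$$
and the two densities
$$
\cA=3(q^2-p^2)+(2\lambda vp-uq)',\qquad
\cB=3(q^2-p^2)+\big(\lambda(3v-6)p+g(U)q\big)'.
$$
Since $\lambda\Pi'=-pU^2$, the function $\Pi$ is nonincreasing on $[a,m]$ and nondecreasing on $[m,b]$. Inequality \eqref{hump} says that $\int_a^b\cB>0$. From \eqref{sys} we find
\begin{gather}
\cA=q^2-uUv=p^2+uv-u^2,\qquad (1+U)\cA=q^2+U(p^2-u^2),\label{A}\\
\cB=\Big(\frac92+\frac{3}{2U^2}\Big)q^2+\frac{3u(1+U)^2}{2U}\ge0\qquad\mbox{if }U\notin I,\label{Bout}\\
\cB=2p^2-u^2-\tfrac12vu^2+6\sigma\qquad\mbox{if }U\in I.\label{Bin}
\end{gather}
Finally, put $f(U)=\int_1^{U_+}\frac{\sqrt s}{1+s}\,ds$.

\begin{lem}\label{lem:pt}
\begin{enumerate}
\item If $U\in I$ and $v\ge0$, then $\cB\ge6\sigma$. If in addition $|p|\ge2$, then $\cB\ge0$.
\item $\cA\ge0$ if $0\le U\le1$, $v\ge0$, and also if $U\le1$, $v\le0$, $\Pi\ge1$.
\item $\cA\ge\Pi|\sigma|$ if $|U|\le1$, $v\le0$, $\Pi\ge4$.
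\item $\cA\ge\lambda(f(U)p)'$ if $U\ge0$, and also if $U=-t\in[-1,0)$ and $5tv\le1-t$. The inequality is strict if $U>0$, $p\ne0$. In particular, $\cA$ has nonnegative integral over every upper arc.
\end{enumerate}
\end{lem}
\begin{proof}
Write $w=-u$, so that $2\sigma=-w(2-w)$.

(1) We have $0\le vw(2-w)\le p^2-w^2$. With $\theta=\frac{w}{2(2-w)}\le2$, formula \eqref{Bin} gives
$\cB-6\sigma\ge(2-\theta)(p^2-w^2)+w^2\ge0$. For $p^2\ge4$ this yields $\cB\ge\frac12(2-w)(8-3w)\ge0$.

(2) The formula $\cA=q^2-uUv$ covers all cases except $0\le w\le1$, $v\le0$. There $\cA=p^2+w|v|-w^2\ge w(\Pi-w)$.

(3) For $w\le1$ we have $\cA-\Pi|\sigma|\ge w^2(\Pi/2-1)$. For $1\le w\le2$ we have $\cA-\Pi|\sigma|\ge\Pi(1-|\sigma|)-w^2\ge(2-w)^2$.

(4) Let $U\ge0$. The function $\sqrt s/(1+s)$ increases on $[0,1]$ and then decreases, so $f/u\ge\sqrt U/(1+U)$. Hence $(1+U)f\sigma\ge\frac12(1+U)\sqrt U\,u^2\ge Uu^2$, and by \eqref{A}
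$$
(1+U)\big(\cA-\lambda(fp)'\big)\ge q^2-\lambda\sqrt U\,pq+Up^2 .
$$
This form is nonnegative, and positive definite for $U>0$, because $\lambda<2$. For $U=-t\in[-1,0)$ we have $f=\frac\pi2-2<-\frac25$, and so $\cA-\lambda(fp)'=\cA+f\sigma\ge w\big(\frac{1-t}{5}-tv\big)$.
\end{proof}

The next two lemmas describe the arc that contains $m$.

\begin{lem}\label{lem:up}
Suppose an upper arc begins at a point of $(a,m)$ where $v>0$. Then it contains $m$, and $q>0$ on it up to $m$. At its right end $v\le0$ and $\lambda p^2\ge H(\bar u)$, where $\bar u$ is the maximum of $u$ on the arc and $H(u)=u^2+u^3/3$.
\end{lem}
\begin{proof}
Put $\nu=v-u/(2+u)$, so that $q^2-p^2=2\sigma\nu$. At a zero of $\nu$ in the arc $|q|=|p|$. If $p\ne0$ there, then $\nu'=p/\lambda-2q/(2+u)^2$ has the sign of $p$. If $p=0$ there, then $\nu'=0$ and $\nu''=-\sigma/\lambda^2+2u/(2+u)^3<0$. Since $\nu>0$ at the beginning of the arc, $\nu$ has no first zero while $p\ge0$. Hence $q>p\ge0$ up to $m$.

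The maximum of $u$ therefore comes after $m$, and $\nu<0$ there. As $p<0$, the function $\nu$ stays negative on the rest of the arc. Thus $v\le0$ at the right end, and $|p|\ge|q|$ while $u$ returns from $\bar u$ to $0$. It remains to integrate $\lambda(p^2)'=2\sigma|p|$ and to note that $H'(u)=2\sigma$.
\end{proof}

\begin{lem}\label{lem:low}
Suppose $m$ lies in a lower arc. Then the integral of $\cB$ over this arc is at least $12\lambda$, and at one of its ends $p^2\ge12$ and $v<2$.
\end{lem}
\begin{proof}
Write $t=-U>1$ and $w=1+t$. Then $2\sigma=w(t-1)$ and $t''=vt-w$, and \eqref{sys} gives
\begin{equation}\label{tt}
2\sigma t''=tq^2+w^2-tp^2\ge t(4-p^2).
\end{equation}
The function $t+\lambda v$ has positive derivative at the left end of the arc and negative derivative at the right end. At an interior maximum $q^2=p^2$ and $t''\le\sigma/\lambda$, so \eqref{tt} gives $(t-1)^2\ge2\lambda$. For $1\le t\le3$, formula \eqref{Bout} gives $\cB\ge\frac92q^2+2(t-1)^2\ge6(t-1)|t'|$. Since $t-1$ goes from $0$ to $\sqrt{2\lambda}<2$ and back, the integral is at least $12\lambda$.

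Reversing $x$ if necessary, assume $t'(m)\ge0$. To the right of $m$ take $\rho=|p|$ as the independent variable. By \eqref{tt},
$$
\frac{dt'}{d\rho}\ge k(t)(4-\rho^2),\qquad k(t)=\frac{\lambda t}{2\sigma^2}.
$$
Thus $t$ increases until $\rho=2$. Let $k_2$ be the value of $k(t)$ at that point. Since $k$ is decreasing, $k(t)(4-\rho^2)\ge k_2(4-\rho^2)$ as long as $t$ increases, and then $t'\ge k_2(4\rho-\rho^3/3)$. Hence $p^2\ge12$ at the first zero of $t'$ after $m$. There $t''\le0$, so $v\le w/t<2$. Both inequalities persist to the end of the arc.
\end{proof}

We now bound the loss on $[a,m]$. By reversal, the same bounds hold on $[m,b]$, with $|p|$ in place of $p$.

\begin{lem}\label{lem:lap}
Let $a<x<m$.
\begin{enumerate}
\item If $v(x)\le0$ and $\Pi(x)\ge1$, then $\int_a^x\cB\ge-12.2\lambda$.
\item If $v(x)\le0$, $U(x)\in I$ and $p(x)\ge2$, then $\int_a^x\cB\ge-\lambda p(x)\big(6-p(x)^2\big)_+\ge-4\lambda$.
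\item If $|U(x)|=1$ and $[a,x]$ contains a point where $v\ge0$, $U\le0$, then $\int_a^x\cB\ge-14.6\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{Bout} we may assume that $U\in I$ somewhere in $[a,x]$. Let $a'$ be the first such point, and put
$$
\cC(y)=\lambda\Theta(a')+\int_{[a',y]\cap\{U\le1\}}\cA .
$$
The difference $\cB-\cA$ is the derivative of $(g+u)q-\lambda\Theta$, and $g+u=0$ on $I$. By \eqref{Bout} and Lemma \ref{lem:pt}(4),
\begin{equation}\label{BC}
\int_a^y\cB\ge\cC(y)-\lambda\Theta(y)\qquad\mbox{if }U(y)\in I .
\end{equation}
We claim that
\begin{equation}\label{CT}
\cC(y)\ge0,\quad\cC(y)-\lambda\Theta(y)\ge-12.2\lambda\qquad\mbox{if }a'\le y\le x,\ v(y)\le0,\ \Pi(y)\ge1 .
\end{equation}
The first inequality follows from Lemma \ref{lem:pt}(2), since $\Pi\ge\Pi(y)$ on $[a',y]$. If $\Pi(y)\le4$, then at $y$ we have $\Theta\le p(10-p^2)<12.2$. If $\Pi(y)\ge4$, put $d=p(y)-p(a')$. Then $\int_{a'}^y\sigma_-\ge\lambda d_+$ and $\Theta(a')\ge(6-v(y))p(a')$, so Lemma \ref{lem:pt}(3) gives
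$$
\cC(y)-\lambda\Theta(y)\ge\lambda\big(\Pi(y)-6+v(y)\big)d_+\ge-\lambda p(y)\big(6-p(y)^2\big)_+\ge-6\lambda .
$$
This proves \eqref{CT} and, with \eqref{BC}, assertion (2). For (1), take for $y$ the last point of $[a,x]$ where $U\in I$.

Let us prove (3). Let $x_0$ be the zero of $v$ in $(a,m)$, and let $x_1\ge x_0$ be the first point where $v\ge0$, $U\le0$. Either $v(x_1)=0$ or $U(x_1)=0$, so $\Pi=q^2+u^2-vU^2\ge1$ at $x_1$. We first show that
\begin{equation}\label{x1}
\int_a^{x_1}\cB\ge-12.2\lambda,\qquad\mbox{and}\qquad\int_a^{x_1}\cB\ge-6\lambda p(x_1)\ \mbox{ if }p(x_1)<\tfrac85 .
\end{equation}
Suppose $x_1=x_0$. The first bound is (1). If $p(x_1)<\frac85$, then $|u(x_1)|<\frac85$ by \eqref{sys}. Thus $U(x_1)\in I$, and \eqref{BC}, \eqref{CT} give the second bound.

Suppose $x_1>x_0$. Then $U(x_1)=0$, $U>0$ on $[x_0,x_1)$ and $a'\le x_0$. By Lemma \ref{lem:pt}(2), $\cC(x_1)\ge\cC(x_0)\ge0$, and \eqref{BC} gives the second bound. Where $v\ge0$ and $\Theta>12$ we have $v<6$ and $p>2$, and then $\lambda\Theta'=-p^2-(6-v)\sigma<0$ because $\sigma\ge-\frac12$. Hence $\Theta(x_1)\le\max\{\Theta(x_0),12\}$. The first bound now follows from \eqref{BC} at $x_1$ and \eqref{CT} at $x_0$.

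By Lemma \ref{lem:up}, the interval $[x_1,x]$ meets no upper arc. On its lower arcs $p\ge2$, since $p$ decreases to a value at least $2$. Hence the subset of $[x_1,x]$ where $p<2$ is an initial interval. By \eqref{Bout} and Lemma \ref{lem:pt}(1), we have $\cB\ge6\sigma=-6\lambda p'$ on this subset and $\cB\ge0$ on the rest. Thus $\int_{x_1}^x\cB\ge-6\lambda(2-p(x_1))_+$. Adding \eqref{x1}, we obtain (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hump}]
Call a point \textit{bad} if $U=-t<0$ and $5tv>(1-t)_+$ there.

\textit{Case 1: there is no bad point in $[a,b]$.} Then $U(m)\ge1$. Let $a'\le m\le b'$ be the first and the last point of $[a,b]$ where $U\in I$. At each of them either $p=0$, or $U=-\frac35$ and $v<1$. Hence $\Theta(a')\ge0\ge\Theta(b')$ and $\int_a^b\cB\ge\int_{a'}^{b'}\cA$.

Let $y$ be the last point of $[a',m]$ where $U=-1$, and put $y=a'$ if there is none. In the former case $v(y)\le0$ and $\Pi(y)\ge4$, so $\int_{a'}^y\cA\ge0$ by Lemma \ref{lem:pt}(2),(4). In both cases Lemma \ref{lem:pt}(4) gives $\int_y^m\cA>-\lambda f(U(y))p(y)\ge0$. The interval $[m,b']$ is treated in the same way.

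\textit{Case 2: there is a bad point $y$, and $U(m)\ge1$.} By reversal we may assume $y<m$. If $U=-1$ somewhere in $[y,m]$, we replace $y$ by the last such point, which is also bad. Thus $U(y)=-t$ with $0<t\le1$ and $v(y)>\frac{1-t}{5t}$. By \eqref{sys},
$$
p(y)^2\ge(1+t)^2+\frac{(1-t)(1-t^2)}{5t}\ge\frac45+\frac{9t}{5}+\frac1{5t}\ge2 .
$$
Let $e$ be the first point after $y$ where $U=1$. On $[y,e]$ we have $|U|\le1$ and $v>0$, so $p$ is nondecreasing and $|q|\le p$. Therefore
$$
q(e)=p(e)\ge\sqrt2,\qquad v(e)\ge\frac{1-t}{5t}+\frac{1+t}{2}>\frac9{10}.
$$
An upper arc $(e,e')$ begins at $e$, and Lemma \ref{lem:up} applies to it. On $[e,m]$ we integrate $d(q^2)=2(vU-u)\,du$ and get $q^2\ge2+\frac95\sigma-u^2$, which is at least $2$ for $u\le18$. If $u(m)\le18$, it follows that
$$
H(\bar u)\ge2\int_e^m\sigma q\,dx\ge2\sqrt2\,\lambda p(e)\ge4\lambda .
$$
If $u(m)>18$, the bound $H(\bar u)\ge4\lambda$ is obvious. It implies $\bar u^3\ge\frac94\lambda^2$, since otherwise $H(\bar u)<(\frac94\lambda^2)^{2/3}+\frac34\lambda^2<3.7\lambda$. On the arc $\cB\ge\frac92q^2+6u\ge6\sqrt{3u}\,|q|$ by \eqref{Bout}, so
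$$
\int_e^{e'}\cB\ge8\sqrt3\,\bar u^{3/2}\ge12\sqrt3\,\lambda>20\lambda .
$$
At $e'$ we have $v\le0$ and $p^2\ge4$ by Lemma \ref{lem:up}. Lemma \ref{lem:lap}(3) on $[a,e]$ and Lemma \ref{lem:lap}(2) on $[e',b]$ now give $\int_a^b\cB>(20-14.6-4)\lambda>0$.

\textit{Case 3: $U(m)<-1$.} Let $(e,e')$ be the lower arc containing $m$. By Lemma \ref{lem:low} and reversal, we may assume that $p^2\ge12$ and $v<2$ at $e'$. Lemma \ref{lem:low} and Lemma \ref{lem:lap}(1) or (3) give $\int_a^{e'}\cB\ge-2.6\lambda$. It is therefore enough to prove that $\int_{e'}^b\cB\ge3\lambda$.

On $[e',b]$ we have $v<2$ and $\Pi\ge10$. Let $y$ be the first point after $e'$ where either $p^2=6$, or $U\in I$ and $v\le0$. Then $\cB\ge0$ on $[e',y]$ by \eqref{Bout} and Lemma \ref{lem:pt}(1). Moreover, $\cB\ge6q^2$ where $-1\le U<-\frac35$.

Suppose $U(y)\in I$ and $v(y)\le0$. We have $q(e')\ge\sqrt8$, and $q'=vU-u>0$ for $-1\le U\le0$ because $v<2$. Hence the passage from $U=-1$ to $U=-\frac35$ contributes at least $\frac{12}{5}\sqrt8>3\lambda$. Also $\int_y^b\cB\ge0$ by Lemma \ref{lem:lap}(2).

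Suppose $p(y)^2=6$. Where $6\le p^2\le10$ we have $v=p^2-\Pi\le0$. At such points before $y$, the function $|p|$ can decrease only if $-1<U<-\frac35$. There $q^2\ge p^2-u^2\ge2$, and so $\cB\ge12\ge24|\sigma|$. Thus $\int_{e'}^y\cB\ge24(\sqrt{10}-\sqrt6)\lambda>17\lambda$, while $\int_y^b\cB\ge-12.2\lambda$ by Lemma \ref{lem:lap}(1).
\end{proof}

\section{A priori estimates}

We return to the variables of \eqref{*}. Fix a compact set $\Lambda\subset(0,2)$. In this section $u$ is a nonzero critical point of $\Phi_\lambda$, $\lambda\in\Lambda$, of Morse index at most one. All constants depend only on $\Lambda$. The first estimate uses the index in the spirit of Bahri and Lions \cite{BL}.

\begin{lem}\label{lem:sup}
There is $M$ such that $|z|\le M$ on $[0,\infty)$.
\end{lem}
\begin{proof}
Put $k=\sup|U|\ge1$. Then
$$
\Delta\Big(v+\frac{U^2}{k}\Big)\ge\frac12-4|U|+\Big(\frac{2(v-\lambda)}{k}-\frac12\Big)U^2,
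$$
which is positive where $v\ge7k$. Considering a maximum of $v+U^2/k$, we get $v\le8k$.

Next, there is no interval $[r_0,r_0+\ell]$ with $r_0\ge\ell$ on which
\begin{equation}\label{ind}
v\le-72\pi^2\ell^{-2}-\ell^2\max_{[r_0,r_0+\ell]}U^2 .
\end{equation}
Indeed, the span of the first three Dirichlet sine functions of this interval contains a plane on which $\int U\phi=0$. On this plane $\int\phi'^2\le72\pi^2\ell^{-2}\int\phi^2$. The function $(K(U\phi))'=-r^{-3}\int_{r_0}^rU\phi\,s^3ds$ is supported in the interval, so $\|U\phi\|_{-1}^2\le\ell^2\max U^2\int\phi^2$. Thus \eqref{ind} would make \eqref{hess} negative definite on a plane.

Suppose that $k_n=\sup\max\{|U_n|,(v_n)_-\}\to\infty$ along a sequence of solutions, and let the supremum be attained at $r_n$. Divide $U_n$ and $v_n$ by $k_n$ and magnify lengths by $\sqrt{k_n}$. We do this about $r_n$ if $\sqrt{k_n}\,r_n\to\infty$, and about the origin if this sequence is bounded. A subsequence converges locally to a bounded solution of
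$$
\Delta\bar U=\bar v\,\bar U,\qquad\Delta\bar v=-\bar U^2/2,
$$
either on $\R$ or radial on $\R^4$, with $\max\{|\bar U|,\bar v_-\}=1$ at some point. On $\R$, concavity gives $\bar U=0$ and $\bar v=-1$. On $\R^4$, the function $\bar v$ decreases to a limit. Its derivatives are bounded, so $\Delta\bar v\to0$ and $\bar U\to0$. The limit of $\bar v$ is negative, since otherwise $\bar v\ge0$, and $\bar U=0$ by the maximum principle. In both cases $(\bar U,\bar v)$ satisfies \eqref{ind} strictly on some long and distant interval. Condition \eqref{ind} is invariant under the scaling, so we have a contradiction. Hence $u$ and $v$ are uniformly bounded, and so are $q$ and $p$ by interior estimates.
\end{proof}

For $r\ge1$ it follows that $|z'|\le C|z|$. Thus $z\ne0$, and the values of $|z|$ on an interval of bounded length are comparable. Also $|h|+|\Gamma|\le C|z|^2$, where $\Gamma=g(U)q$. Call $r$ a \textit{trough} if $p(r)=0$ and $v(r)<0$.

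\begin{lem}\label{lem:block}
There are $\eps,\gamma,L,R>0$ with the following property. If $b\ge R$ and $|h(b)|\le\eps|z(b)|^2$, then there is a trough $a\in[b-L,b-1]$. If $b$ is itself a trough, then $a$ can be chosen so that
\begin{equation}\label{block}
3\int_a^b(q^2-p^2)\,dr+\Gamma(b)-\Gamma(a)\ge\gamma|z(b)|^2 .
\end{equation}
\end{lem}
\begin{proof}
Suppose the assertion fails for $\eps=\gamma=1/n$, $L=n$, $R=2n$, at a point $b_n$ of a solution $z_n$. We pass to a subsequence along which $\lambda_n$ and $z_n(b_n)$ converge.

Let $z_n(b_n)\to0$. Then $z_n(b_n+\cdot)/|z_n(b_n)|$ subconverges locally to a nonzero solution of
$$
u''=v-\lambda u,\qquad v''=-u,\qquad q^2+\lambda u^2=p^2+2uv .
$$
The characteristic roots are not real, so $v$ has negative minima accumulating at $-\infty$. At each of them $p$ changes sign, so it is a limit of troughs. Fix such a minimum $a<-1$. If the $b_n$ are troughs, then $p=0$, $v<0$ and hence $u\le0$ at both $a$ and $0$. At these points $\Gamma/|z_n(b_n)|^2$ tends to $-uq$. The identity
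$$
3(q^2-p^2)+(2vp-up-uq)'=\tfrac12(q-p)^2+\tfrac12(2-\lambda)u^2
$$
shows that the left side of \eqref{block}, divided by $|z_n(b_n)|^2$, has a positive limit. This is a contradiction.

Otherwise $z_n(b_n+\cdot)$ converges to a bounded nonzero solution of \eqref{lim} on $\R$. Its component $v$ is not monotone near $-\infty$. Indeed, if it were, then $p$ and $\sigma$ would tend to zero, and $h=0$ and the equation for $q'$ would give $z\to0$. Normalized translates would then converge to a nonzero solution of the linear system with monotone $v$, which is impossible. So $v$ has a minimum $a<-1$, and it is a limit of troughs. If the $b_n$ are troughs, then $0$ is also a minimum of $v$. Summing \eqref{hump} over the consecutive minima in $[a,0]$, we again reach a contradiction.
\end{proof}

\begin{thm}\label{thm:apriori}
There are $c_0,C>0$ such that $\Phi_\lambda(u)\ge c_0\int|z|^2-C$.
\end{thm}
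\begin{proof}
Call $b$ \textit{admissible} if it is a trough or if $|h(b)|>\eps|z(b)|^2$. For every admissible $b\ge R+1$ there is an admissible $a\in[b-L-1,b-1]$ such that
$$
3\int_a^b(q^2-p^2)\,dr+\Gamma(b)-\Gamma(a)\ge\gamma|z(b)|^2-C|h(b)| .
$$
If $|h(b)|\le\eps|z(b)|^2$, this is Lemma \ref{lem:block}. Otherwise we take $a=b-1$ when this point is admissible, and the trough given by the lemma at $b-1$ when it is not. The inequality then holds because its left side is $O(|z(b)|^2)$.

Put $Y=rh/2-\Gamma$. By \eqref{poh} we have $(rh/2)'=h/2-3(q^2-p^2)$, and $|h|\le C\big(|Y(b)|+|z(b)|^2\big)/b$ on $[a,b]$. After increasing $R$ we obtain
\begin{equation}\label{Y}
Y(a)\ge Y(b)-\frac Cb\,|Y(b)|+\frac\gamma2|z(b)|^2,\qquad\frac Cb\le\frac12 .
\end{equation}
Starting from an arbitrarily large admissible $r_0$, construct in this way points $r_0>r_1>\dots$ down to the level $R+1$. The map $y\mapsto y-C|y|/b$ is increasing and superadditive, so \eqref{Y} gives
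$$
Y(r_j)\ge\frac\gamma2\sum_{i<j}|z(r_i)|^2\prod_{i<l<j}\Big(1-\frac C{r_l}\Big)-|Y(r_0)|\prod_{l<j}\Big(1+\frac C{r_l}\Big).
$$
The steps have length between $1$ and $L+1$. Hence the first product is bounded below by a positive constant when $r_i\le3r_j$, and the second is at most a fixed power of $r_0$. Since $Y(r_0)$ decays exponentially, we may let $r_0\to\infty$. Using $|(rh)'|+|\Gamma|\le C|z|^2$ to pass from $r_j$ to neighbouring points, we find $c_1,R_1>0$ such that
$$
r\,h(r)\ge c_1\int_r^{2r}|z|^2ds-C|z(r)|^2\qquad\mbox{for }r\ge R_1 .
$$
Multiply by $r^2$ and integrate. By \eqref{poh} and Lemma \ref{lem:sup},
$$
6\Phi_\lambda(u)=\int h\ge\frac{7c_1}{24}\int_{2R_1}^\infty|z|^2r^3dr-C\int_{R_1}^\infty|z|^2r^2dr-C .
$$
Outside a fixed interval the second integral is absorbed by the first, and on that interval $|z|\le M$.
\end{proof}

\section{Existence at every pressure}

The following lemma combines the monotonicity trick of Struwe \cite{Str} and Jeanjean \cite{Je} with second order information as in Fang and Ghoussoub \cite{FG}. For this combination see also \cite{BR,BCJS}. We include a proof, since the endpoints of our paths are not fixed.

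\begin{lem}\label{lem:ae}
If $c$ is differentiable at $\lambda$, then $\Phi_\lambda$ has a critical point at level $c(\lambda)$ of Morse index at most one.
\end{lem}
\begin{proof}
Write $c=c(\lambda)$, $\Phi=\Phi_\lambda$, and let $\delta_n\downarrow0$. There are paths $\gamma_n$, admissible for $\lambda-\delta_n$ and hence for $\lambda$, on which $\Phi\le\Phi_{\lambda-\delta_n}\le c+C\delta_n$. At the points of $\gamma_n$ where $\Phi\ge c-\delta_n$ we have $\|u\|_2^2\le2(C+1)$. These points therefore lie in a fixed ball $\|u\|\le\rho$. The set $Z$ of critical points at level $c$ with $\|u\|\le\rho+1$ is compact by Lemma \ref{lem:PS}. Suppose that it is empty or that all its points have index at least two.

Choose $\eta>0$, $d\in(0,1)$, points $u_1,\dots,u_k\in Z$ and planes $X_i\subset X$ as follows. The balls of radius $d$ about the $u_i$ cover $Z$, and on the ball of radius $5d$ about $u_i$ we have $\Phi>0$ and $\Phi''[e,e]\le-\eta\|e\|^2$ for $e\in X_i$. Let $\chi_i:X\to[0,1]$ be continuous, equal to $1$ within distance $3d$ of $u_i$ and to $0$ beyond distance $4d$.

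Given a path $\gamma$, approximate the planar curve $s\mapsto\Phi'(\gamma(s))|_{X_i}$ by one that avoids the origin. This gives a continuous unit vector $e(s)\in X_i$ with $\Phi'(\gamma)e\le\tau$, where $\tau>0$ is as small as we wish. Put $\beta=d/(2k)$. Then
$$
\Phi\big(\gamma+\beta\chi_i(\gamma)e\big)\le\Phi(\gamma)+\beta\tau-\tfrac12\eta\beta^2\chi_i(\gamma)^2 .
$$
Apply this modification to $\gamma_n$ for $i=1,\dots,k$ in turn, with $d\tau\le\delta_n$. The endpoints stay fixed. Each point moves by at most $d/2$, and its energy rises by at most $\delta_n/2$. A point that ends within distance $d/2$ of $Z$ has lost at least $(\eta\beta^2-\delta_n)/2$ of its energy. Hence, for large $n$, the set $S_n$ of points of the new path where $\Phi\ge c-\delta_n/2$ lies in $\|u\|\le\rho+1$ and at distance at least $d/2$ from $Z$.

By the quantitative deformation lemma \cite[Lemma 2.3]{Wi}, there is a point within distance $2\sqrt{\delta_n}$ of $S_n$ at which $|\Phi-c|\le C\delta_n$ and $\|\Phi'\|\le C\sqrt{\delta_n}$. Otherwise the path could be pushed below the level $c$. By Lemma \ref{lem:PS}, these points accumulate at a point of $Z$, a contradiction.
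\end{proof}

\begin{thm}\label{thm:main}
For every $\lambda\in(0,2)$, system \eqref{*} has a nonzero smooth radial solution $(u,v)$ which decays exponentially together with its first derivatives. It satisfies $\Phi_\lambda(u)=c(\lambda)$ and has Morse index at most one.
\end{thm}
\begin{proof}
Since $c$ is monotone, there are points of differentiability $\lambda_n\uparrow\lambda$. Let $u_n$ be the solutions given by Lemma \ref{lem:ae}. Their energies $c(\lambda_n)$ tend to $c(\lambda)>0$ by Lemma \ref{lem:c}. By Theorem \ref{thm:apriori}, the sequence $(u_n)$ is bounded in $X$. By Lemma \ref{lem:PS}, a subsequence converges to a critical point of $\Phi_\lambda$ at level $c(\lambda)$. The bound on the index passes to the limit, and Lemma \ref{lem:sol} gives the rest.
\end{proof}

\begin{rem}
The functions $W=-\int_r^\infty su\,ds$ and $\varphi=-\int_r^\infty sv\,ds$ form an exponentially localized solution of the shell equations on $\R^2$. In contrast with the result of \cite{HLP} for the cylinder, the domain is unbounded and no load is excluded. The barrier and the index refer to axisymmetric deformations. We do not claim uniqueness of the dimple.
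\end{rem}

\section{The barrier near the extreme pressures}

\begin{thm}\label{thm:laws}
With $J$ as in \eqref{J},
$$
\lim_{\lambda\to0}\lambda^3c(\lambda)=\frac{27}{32}J^4,\qquad
\lim_{\lambda\to2}\frac{c(\lambda)}{(2-\lambda)^{3/2}}=\frac{64}{81\pi}.
$$
\end{thm}
\begin{proof}
\textit{Small pressure.} By Lemma \ref{lem:c}, only the lower bound is needed. For $u\in X$, let $R$ be the largest zero of $U$, with $R=0$ if there is none. The Cauchy--Schwarz inequality on $(R,\infty)$ gives $R^2\le E$. Testing $-\Delta v=\sigma$ with $|U|-1$ gives $\frac12\||U|-1\|_2^2\le\sqrt{BS}\le E$. Hence
\begin{equation}\label{vol}
\|u\|_2\le R^2+\sqrt{2E}.
\end{equation}

Next, $E\ge(J-o(1))R^3$ as $R\to\infty$. Indeed, let $R_n\to\infty$ and $E(u_n)/R_n^3\to J_*<\infty$. The pairs $(U_n,p_n)(R_n+\cdot)$ subconverge weakly on bounded sets to a pair with
$$
U(0)=0,\qquad p'=\tfrac12(1-U^2),\qquad\tfrac12\int_\R(U'^2+p^2)\,dx\le J_* .
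$$
The functions $\big(\frac12U(x)^2+\frac12U(-x)^2\big)^{1/2}$ and $\frac12(p(x)-p(-x))$ are admissible in \eqref{J}. By convexity their energy is at most $J_*$, so $J\le J_*$.

Together with \eqref{vol} and $R^2\le E$, this gives $\|u\|_2^2\le(1+\delta)(E/J)^{4/3}+2C_\delta E$ on $X$ for every $\delta>0$. Therefore
$$
\Phi_\lambda\ge(1-C_\delta\lambda)E-\tfrac\lambda2(1+\delta)(E/J)^{4/3}.
$$
Along an admissible path, $E$ runs from $0$ past the positive zero of the right side. Hence $c(\lambda)$ is at least the maximum of the right side, which for small $\lambda$ equals $\frac{27}{32}J^4(1-C_\delta\lambda)^4(1+\delta)^{-3}\lambda^{-3}$.

\textit{Nearly critical pressure.} Put $\eps=2-\lambda$ and $\psi(r)=J_1(r)/r$, where $J_1$ is the Bessel function. Then $\psi\in L^3$, and $\int\psi^3=\int_0^\infty J_1^3dr=\sqrt3/(2\pi)$ by Sonine's formula \cite[\S13.46]{Wa}. By the Hankel transform,
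$$
u(r)=\int_0^\infty a(k)\psi(kr)k^3dk,\qquad
Q=\frac12\int_0^\infty\Big[\Big(k-\frac1k\Big)^2+\eps\Big]a^2k^3dk .
$$
Fix a small $\delta>0$ and write $u=u_0+u_1$, where $u_0$ comes from $|k-1|<\delta$. Below, $o(1)$ is uniform in $u$ and refers to the limit $\eps\to0$ followed by $\delta\to0$. We have $\|u_1\|\le C_\delta Q^{1/2}$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\int_{|k-1|<\delta}|a|\,dk\le(1+o(1))\sqrt\pi\,\eps^{-1/4}Q^{1/2}.
\end{equation}
Put $A=\int_{|k-1|<\delta}a\,dk$. Dilations are continuous in $L^3$, so $u$, $u_0$ and $Ku_0$ all differ from $A\psi$ by $o(1)\eps^{-1/4}Q^{1/2}$ in $L^3$. Interpolation with $\|u\|_2^2\le2Q/\eps$ gives $\|u\|_{8/3}^2\le C\eps^{-5/8}Q$. By \eqref{emb}, we get $|\int u^2Ku_1|\le C_\delta\eps^{-5/8}Q^{3/2}$. Consequently
\begin{equation}\label{TN}
T=\frac{\sqrt3}{4\pi}A^3+o(1)\eps^{-3/4}Q^{3/2},\qquad0\le N\le C\eps^{-5/4}Q^2 .
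\end{equation}
From \eqref{CS} and \eqref{TN},
\begin{equation}\label{cub}
\Phi_\lambda\ge Q-(1+o(1))\frac{\sqrt{3\pi}}{4}\,\eps^{-3/4}Q^{3/2}.
\end{equation}
The maximum of the right side over $Q\ge0$ is $(1+o(1))\frac{64}{81\pi}\eps^{3/2}$, and the lower bound follows as before.

For the upper bound, take the ray of negative multiples of the function $a$ equal to $[(k-1/k)^2+\eps]^{-1}$ for $|k-1|<\delta$ and to $0$ elsewhere. On this ray \eqref{CS} is asymptotically an equality, and $N=O(\eps^{7/4})$ as long as $Q\le2\eps^{3/2}$. So on this segment $\Phi_\lambda$ equals the right side of \eqref{cub} up to $o(1)\eps^{3/2}$. It is negative at $Q=2\eps^{3/2}$, and hence the segment is an admissible path with the required maximum.
\end{proof}

\end{document}
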